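\documentclass{amsart}

\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dual}[1]{{#1}^{\text{\normalfont\textexclamdown}}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A short proof that derived operads are Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give an elementary proof of the theorem of Maes and Muro on the Koszul duality of derived operads over a commutative ring, which also removes their hypothesis of projectivity over the symmetric groups.
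\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Derived $A_\infty$-algebras were introduced by Sagave \cite{sagave} as minimal models for differential graded algebras over a commutative ring $\kk$. Livernet, Roitzheim, and Whitehouse \cite{lrw} explained them through Koszul duality, and Maes and Muro \cite{mm} carried this over to other operads. The central object is the derived operad $\der\cO$ of a graded operad $\cO$, which governs $\cO$-algebras with a square-zero derivation $\epsilon$. The main theorem \cite[\S4]{mm} says that, if $\cO$ is Koszul and each $\cO(r)$ is $\Sy_r$-projective, then $\der\cO$ is Koszul and its Koszul dual is the derived cooperad of $\dual\cO$,
\[\dual{(\der\cO)}=\der(\dual\cO)=\kk[\delta]\otimes\dual\cO.\]

This was first proved in Maes's thesis \cite{maes} by means of the bar construction. The simpler proof in \cite{mm} has four steps. A candidate for the Koszul dual is built from a cooperadic distributive law. A map from it to $\der\cO$ is checked to be a twisting morphism. The twisted composite product is shown to be acyclic by a spectral sequence, and here $\Sy_r$-projectivity is used. Finally, the candidate is recognized as the Koszul dual through the bar construction and the comparison theorem for twisting morphisms. Over a field there are also general Koszulity theorems for distributive laws, due to Markl \cite{markl} and, in arbitrary characteristic, to Dotsenko and Griffin \cite{dg}. The proof of the version in \cite[\S8.6]{lv} has a gap, as shown in \cite[\S4]{mm}.

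In this paper we prove the theorem from the definitions, in two steps. After recalling $\der\cO$ in \S\ref{derived}, we solve in \S\ref{dual_section} the linear equations which define $\dual{(\der\cO)}$. If the cogenerator $\delta=s\epsilon$ is pictured as a bead on an edge of a tree, the Leibniz rule just says that beads slide freely. This gives the Koszul dual with its decomposition, so there is no candidate to construct or to recognize, and the twisting morphism is the canonical one. In \S\ref{complex_section} we make one change of generators in the Koszul complex of $\der\cO$, replacing $\epsilon\delta^{i-1}c$ with $d(\delta^ic)$. The complex then splits as the Koszul complex of $\cO$ plus a contractible one. We use no spectral sequence, K\"unneth formula, or comparison theorem. Projectivity over $\Sy_r$ is not needed, and the converse comes for free (Theorem \ref{main}).

Several ingredients have been used before. The map $\Phi$ of \S\ref{dual_section}, which spreads beads over a tree, appears in the work of Drummond-Cole and Vallette \cite[\S2]{dcv} for the Gerstenhaber operad in characteristic zero. There the Koszul dual is already known from the theory of distributive laws \cite{gtv}. For the associative operad, a recursive formula for the same embedding is given in \cite{lrw}. The change of generators is modeled on Sullivan's decomposition of a free commutative differential graded algebra into a minimal and a contractible factor \cite[\S2]{sullivan}. The generators that it pairs off are those paired by the first differential of the spectral sequence in \cite{mm}.

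Our references for the basic definitions are \cite{fresse} and \cite{lv}, and our conventions are those of \cite{mm}. No result of \cite{mm} is assumed.

\section{Derived operads and cooperads}\label{derived}

This section fixes notation and recalls the objects in the statement of the theorem.

All $\kk$-modules are bigraded, and signs follow the Koszul rule for the total degree $\abs{x}$. Differentials have bidegree $(0,-1)$ and the suspension $s$ has bidegree $(0,1)$. A \emph{graded operad} is an operad concentrated in bidegrees $(0,*)$ with zero differential. All $\Sy$-modules, and hence all operads and cooperads, are \emph{reduced}, i.e.~zero in arity $0$. We evaluate them on arbitrary finite sets in the usual way. The composite product is then
\begin{equation}\label{composite}
    (M\circ N)(r)=\bigoplus_{\pi}M(\pi)\otimes\bigotimes_{B\in\pi}N(B),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,r\}$ into non-empty blocks. No coinvariants occur in this formula, a fact which also underlies Fresse's Koszul duality over rings \cite{fresse}.

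\begin{definition}
    Let $\cD=\kk[\epsilon]/(\epsilon^2)$, with $\epsilon$ of arity $1$ and bidegree $(-1,0)$, and let $\Lambda(r)=\cD^{\otimes r}$ be the exterior algebra on $\epsilon_1,\dots,\epsilon_r$. For $f\in\Lambda(r)$ and $g\in\Lambda(n)$ put
    \[f\circ_ig=f(\epsilon_1,\dots,\epsilon_i+\cdots+\epsilon_{i+n-1},\dots,\epsilon_{r+n-1})\,g(\epsilon_i,\dots,\epsilon_{i+n-1}).\]
    This makes $\Lambda$ an operad, because linear substitutions are algebra maps, substituting sums into sums is associative, and exterior algebras are graded commutative. The \emph{derived operad} of a graded operad $\cO$ is the arity-wise tensor product $\der\cO(r)=\cO(r)\otimes\Lambda(r)$.
\end{definition}

\begin{remark}
    The operad $\der\cO$ contains $\cO$ and $\cD$, composition is an isomorphism $\cO\circ\cD\cong\der\cO$ of left $\cO$-modules, and
    \begin{equation}\label{leibniz}
        \epsilon\circ_1\mu-(-1)^{\abs{\mu}}\sum_{i=1}^r\mu\circ_i\epsilon=0,\qquad\mu\in\cO(r).
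    \end{equation}
    These properties determine its composition, so $\der\cO$ is the operad $\cO\circ_\varphi\cD$ of \cite[\S3]{mm}. It is a semidirect product in the sense of Salvatore and Wahl \cite{sw}.
\end{remark}

We write $\cF(E)$ for the free operad on $E$, weighted by the number of generators, and $\cP(E,R)=\cF(E)/(R)$ for the quadratic operad with relations $R\subset\cF(E)^{(2)}$. The next lemma and its proof are from \cite[\S3]{mm}.

\begin{lemma}\label{presentation}
    If $\cO=\cP(E,R)$ then $\der\cO=\cP(E\oplus\kk\epsilon,\,R\oplus L\oplus\kk\epsilon^2)$, where $L$ is spanned by the left hand sides of \eqref{leibniz} for $\mu\in E$.
\end{lemma}

\begin{proof}
    Call $\cP$ the operad with this presentation. It receives operad maps from $\cO$ and $\cD$ and it maps to $\der\cO$. The resulting composite $\cO\circ\cD\to\cP\to\der\cO$ is bijective. The first arrow is onto, since $L$ allows us to move every $\epsilon$ to the leaves. Hence both arrows are bijective.
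\end{proof}

We abbreviate the decomposition $\cC\to\cC\circ\cC$ of a cooperad as $\Delta(c)=\sum(c_0;c_1,\dots,c_l)$, leaving the partitions in \eqref{composite} implicit.

\begin{definition}
    Let $\delta=s\epsilon$. It has weight $1$ and bidegree $(-1,1)$, so $\abs{\delta}=0$. The \emph{derived cooperad} of $\cC$ is $\der\cC=\kk[\delta]\otimes\cC$ with decomposition
    \begin{equation}\label{decomposition}
        \Delta(\delta^ic)=\sum\;\sum_{j_0+\cdots+j_l=i}(\delta^{j_0}c_0;\delta^{j_1}c_1,\dots,\delta^{j_l}c_l).
    \end{equation}
    Its counit extends that of $\cC$ and kills the multiples of $\delta$.
\end{definition}

This is the tensor product of $\cC$ with the cocommutative coalgebra $\kk[\delta]$, and it is the cooperad of the same name in \cite[\S4]{mm}. We will not need to check the cooperad axioms, since we are going to identify $\der(\dual\cO)$ with a sub-cooperad of a cofree one.

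\section{The Koszul dual of a derived operad}\label{dual_section}

Here we compute $\dual{(\der\cO)}$ from its definition. Acyclicity plays no role in this section.

A \emph{tree} is a rooted tree with numbered leaves in which every vertex has at least one input. The root and the leaves count as edges, so the trivial tree has one edge and no vertices. Trees have no non-trivial automorphisms and we take them up to isomorphism. The cofree conilpotent cooperad on an $\Sy$-module $V$ is
\[\cF^c(V)=\bigoplus_TV(T),\qquad V(T)=\bigotimes_{v}V(v),\]
where $v$ runs over the vertices of the tree $T$ and $V(v)$ is the value of $V$ on the set of inputs of $v$. Its decomposition is the sum over all \emph{cuts}, i.e.~sets of edges meeting each path from a leaf to the root exactly once. We denote the components of $x\in\cF^c(V)$ by $x(T)\in V(T)$.

\begin{definition}\label{koszul_dual}
    Let $\cO=\cP(E,R)$. The module of \emph{corelations} $s^2R\subset\cF^c(sE)^{(2)}$ is the image of $R$ under $\mu\circ_i\nu\mapsto(-1)^{\abs{\mu}}s\mu\circ_is\nu$. Given a vertex $v$ of a tree $T$, let $T[t]$ be the result of substituting a two-vertex tree $t$ for $v$. For $x\in\cF^c(sE)$, the components $x(T[t])$ form an element
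    \[\big(x(T[t])\big)_t\in\cF^c(sE)^{(2)}(v)\otimes\bigotimes_{w\neq v}sE(w).\]
    We say that $x$ satisfies the \emph{condition at $(T,v)$} if this element vanishes when the first factor is reduced modulo $s^2R$. The \emph{Koszul dual} $\dual\cO\subset\cF^c(sE)$ consists of the elements satisfying all these conditions.
\end{definition}

This spells out the definition in \cite[\S5.2.3]{fresse}, where $\dual\cO$ is the kernel of the bar differential on trees labeled by generators. If $\cO$ and $\dual\cO$ are $\kk$-projective then so are $E$ and $\cF^c(sE)$. Hence $\dual\cO\circ\dual\cO$ embeds in $\cF^c(sE)\circ\cF^c(sE)$ by \eqref{composite}, and the cooperad structure of $\dual\cO$ is the restriction of that of $\cF^c(sE)$.

\begin{proposition}\label{beads}
    Let $\cO=\cP(E,R)$ be a graded operad such that $\cO$ and $\dual\cO$ are $\kk$-projective. There is an isomorphism of weighted cooperads $\der(\dual\cO)\cong\dual{(\der\cO)}$ which is the identity on the weight $1$ part $sE\oplus\kk\delta$.
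\end{proposition}

\begin{proof}
    Regard the vertices labeled by $\delta$ as beads on the edges of a tree labeled by $sE$. Then
    \[\cF^c(sE\oplus\kk\delta)=\bigoplus_{(T,n)}sE(T),\]
    where $n$ assigns a number of beads $n(e)\geq0$ to each edge $e$ of $T$. No signs arise because $\abs{\delta}=0$. We write $x(T,n)$ for the components of an element $x$, $\#n$ for the total number of beads, and $n+e$ for the result of adding a bead on $e$. Define
    \[\Phi\colon\kk[\delta]\otimes\cF^c(sE)\longrightarrow\cF^c(sE\oplus\kk\delta),\qquad
        \Phi\Big(\sum_i\delta^iy_i\Big)(T,n)=y_{\#n}(T).\]
    Thus $\Phi(\delta^iy)$ is the sum of all ways of placing $i$ beads on $y$. For instance, if $\mu\in E(2)$ then $\Phi(\delta\, s\mu)$ is
    \begin{center}
        \begin{tikzpicture}[scale=.6]
            \foreach \x/\a/\b in {0/0/-0.6, 4/-0.5/0.5, 8/0.5/0.5}
                {
                    \draw (\x,-1.1) -- (\x,0) -- (\x-0.9,0.9);
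                    \draw (\x,0) -- (\x+0.9,0.9);
                    \fill (\x,0) circle (3pt);
                    \node at (\x+0.55,-0.15) {$\scriptstyle s\mu$};
                    \draw[fill=white] (\x+\a,\b) circle (4pt);
                }
            \node at (2,0) {$+$};
            \node at (6,0) {$+$};
        \end{tikzpicture}
    \end{center}
    The map $\Phi$ is an injective morphism of weighted $\Sy$-modules. Its image consists of those $x$ such that $x(T,n)$ only depends on $T$ and $\#n$.

    The conditions defining $\dual{(\der\cO)}$ are indexed by a pair $(T,n)$ and a vertex $v$ of $T$. By Lemma \ref{presentation}, each of them splits into three, according to the number of beads in the two-vertex tree substituted for $v$.

    \emph{Two beads.} The corelation $\delta\circ_1\delta$ spans this whole summand, so there is no condition.

    \emph{One bead.} This summand consists of a copy of $sE(v)$ for each edge at $v$. By \eqref{leibniz}, $s^2L$ is formed by the elements $\delta\circ_1s\mu+\sum_is\mu\circ_i\delta$, i.e.~it is the diagonal. So the condition is
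    \[x(T,n+e)=x(T,n+e')\qquad\text{for all edges $e,e'$ at $v$.}\]
    Since trees are connected, these conditions together say that $x(T,n)$ only depends on $T$ and $\#n$. Equivalently, $x=\Phi(\sum_i\delta^iy_i)$ for some $y_i\in\cF^c(sE)$.

    \emph{No beads.} The components involved are the $x(T[t],n)$, with $n$ extended by zero to the new edge, and the corelations are $s^2R$. For $x$ as above, $x(T[t],n)=y_{\#n}(T[t])$, so we obtain the condition at $(T,v)$ for $y_{\#n}$. As $\#n$ takes all values, these conditions together say that every $y_i$ lies in $\dual\cO$.

    Therefore $\Phi$ maps $\kk[\delta]\otimes\dual\cO$ isomorphically onto $\dual{(\der\cO)}$. It clearly preserves counits. Finally, placing $i$ beads on $T$ and then cutting the beaded tree amounts to the same as cutting $T$ and then placing a total of $i$ beads on the pieces: the beads of a cut edge are divided between its two halves. This bijection shows that $\Phi$ carries \eqref{decomposition} to the decomposition of $\cF^c(sE\oplus\kk\delta)$.
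\end{proof}

\section{The Koszul complex}\label{complex_section}

We now compare the Koszul complexes of $\cO$ and $\der\cO$, viewing both of them as free left $\cO$-modules. By a \emph{derivation} of a left $\cO$-module we mean an $\Sy$-module endomorphism $d$ of bidegree $(0,-1)$ such that
\begin{equation}\label{derivation}
    d(\mu(x_1,\dots,x_l))=\sum_{j=1}^l(-1)^{\abs{\mu}+\abs{x_1}+\cdots+\abs{x_{j-1}}}\mu(x_1,\dots,d(x_j),\dots,x_l).
\end{equation}
A derivation of a free module $\cO\circ X$ is freely determined by its values on $X$, and so is a module morphism out of it.

\begin{definition}\label{koszul_def}
    The \emph{canonical twisting morphism} $\kappa\colon\dual\cO\to\cO$ of $\cO=\cP(E,R)$ is the desuspension $sE\to E$ in weight $1$ and zero in other weights. The \emph{Koszul complex} $K(\cO)=\cO\circ_\kappa\dual\cO$ is the free left $\cO$-module on $\dual\cO$, and its differential is the derivation given by
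    \[d(c)=\sum\kappa(c_0)(c_1,\dots,c_l),\qquad c\in\dual\cO.\]
    As in \cite[\S4]{mm}, $\cO$ is \emph{Koszul} if $\cO$ and $\dual\cO$ are $\kk$-projective and $K(\cO)$ is acyclic in positive weights.
\end{definition}

We first observe that freely adjoining a contractible complex is harmless over any ring.

\begin{lemma}\label{adjoining}
    Let $C$ be an $\Sy$-module and $N$ an $\Sy$-module with a differential which is contractible in each arity. Let $\partial$ be a square-zero derivation of $\cO\circ(C\oplus N)$ which extends the differential of $N$ and satisfies $\partial(C)\subset\cO\circ C$. Then, in each arity, $\cO\circ(C\oplus N)$ is the direct sum of $\cO\circ C$ and a contractible complex.
\end{lemma}

\begin{proof}
    By \eqref{composite}, the arity $r$ part is a direct sum over the partitions of $\{1,\dots,r\}$ with each block marked $C$ or $N$. Applied to a factor in $N$, $\partial$ keeps its block. Applied to a factor in $C$, it subdivides its block into blocks marked $C$. Hence the complex splits according to the set $\beta$ of blocks marked $N$. The summand for $\beta=\varnothing$ is $(\cO\circ C)(r)$. If $\beta\neq\varnothing$, choose $B\in\beta$ and write the factor $N(B)$ last. The summand then has the form $Y\otimes N(B)$, and by \eqref{derivation} its differential has the form $\partial_Y\otimes1+1\otimes\partial$. If $h$ is a contraction of $N(B)$, then $1\otimes h$ is a contraction of this summand.
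\end{proof}

\begin{theorem}\label{main}
    Let $\cO$ be a quadratic graded operad over a commutative ring $\kk$ such that $\cO$ and $\dual\cO$ are $\kk$-projective. Then $\der\cO$ is quadratic, $\dual{(\der\cO)}=\der(\dual\cO)$, and the inclusion $K(\cO)\subset K(\der\cO)$ is a chain homotopy equivalence in each arity. In particular, $\der\cO$ is Koszul if and only if $\cO$ is Koszul.
\end{theorem}

\begin{proof}
    The first two claims are Lemma \ref{presentation} and Proposition \ref{beads}. Put $\cC=\dual\cO$. As a left $\cO$-module, $K(\der\cO)=\cO\circ\cD\circ\der\cC$ is free on
    \[\cD\otimes\kk[\delta]\otimes\cC=\cC\oplus N,\qquad N=\bigoplus_{i\geq1}\big(\delta^i\cC\oplus\epsilon\delta^{i-1}\cC\big).\]
    Its differential $d$ is a derivation. By \eqref{decomposition}, it restricts to the differential of $K(\cO)$ on $\cO\circ\cC$, and for $i\geq1$ and $c\in\cC$,
    \begin{equation}\label{differential}
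        d(\delta^ic)=\epsilon\delta^{i-1}c+\sum\;\sum_{j_1+\cdots+j_l=i}\kappa(c_0)(\delta^{j_1}c_1,\dots,\delta^{j_l}c_l).
    \end{equation}
    Define a derivation $\partial$ and a left $\cO$-module endomorphism $\theta$ of $\cO\circ(\cC\oplus N)$ by
    \begin{align*}
        \partial(c) & =d(c), & \partial(\delta^ic) & =\epsilon\delta^{i-1}c, & \partial(\epsilon\delta^{i-1}c) & =0,            \\
        \theta(c)   & =c,    & \theta(\delta^ic)   & =\delta^ic,             & \theta(\epsilon\delta^{i-1}c)   & =d(\delta^ic).
    \end{align*}
    We have $\theta\partial=d\theta$. Indeed, it is enough to check this on generators. It holds on $c$ because $\theta$ fixes $\cO\circ\cC$, on $\delta^ic$ by definition, and on $\epsilon\delta^{i-1}c$ because $d^2=0$.

    By \eqref{differential}, $\theta-1$ strictly raises the weight of the factor $\cO$, while it preserves the total weight. It is therefore nilpotent in each total weight, and $\theta$ is invertible. So $\partial^2=0$ and
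    \[\theta\colon(\cO\circ(\cC\oplus N),\partial)\longrightarrow K(\der\cO)\]
    is an isomorphism of complexes which is the identity on $K(\cO)$. The complex $(N,\partial)$ is contractible, since $\partial$ maps $\delta^i\cC$ isomorphically onto $\epsilon\delta^{i-1}\cC$. The third claim now follows from Lemma \ref{adjoining}.

    The inclusion $K(\cO)\subset K(\der\cO)$ preserves weights, so both complexes have the same homology in each weight. Moreover, $\der\cO(r)=\cO(r)\otimes\Lambda(r)$ and $\der\cC(r)=\kk[\delta]\otimes\cC(r)$ are $\kk$-projective. This proves the last claim.
\end{proof}

\begin{remark}
    The $\kk$-projectivity of $\cO$ and $\dual\cO$ is part of the definition of a Koszul operad, so Theorem \ref{main} applies to every graded Koszul operad and contains the theorem of \cite[\S4]{mm}. It also covers the commutative and Lie operads over $\Z$. They are Koszul \cite[\S6]{fresse}, but their arity $2$ parts are not projective over $\Z[\Sy_2]$.
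\end{remark}

\begin{remark}
    Koszulity is often defined by means of the other Koszul complex, $\dual\cO\circ_\kappa\cO$, as in \cite{lv}. For that one, not even a change of generators is needed. By Proposition \ref{beads}, the arity $r$ part of $\dual{(\der\cO)}\circ_\kappa\der\cO$ is $(\dual\cO\circ\cO)(r)\otimes W_r$, with $W_r=\kk[\delta]\otimes\Lambda(r)$. By \eqref{decomposition} and \eqref{leibniz}, its differential is
    \[d(z\otimes\delta^if)=d(z)\otimes\delta^if+(-1)^{\abs{z}}z\otimes\delta^{i-1}(\epsilon_1+\cdots+\epsilon_r)f,\]
    where $\delta^{-1}=0$. This is a tensor product of complexes, and $W_r$ is a direct sum of bounded complexes of free modules. Hence, if $\dual\cO\circ_\kappa\cO$ is acyclic in positive weights, only its weight $0$ part contributes to the homology. That part is $\kk$ in arity $1$, and $H_*(W_1)=\kk$ lies in weight $0$.
\end{remark}

\end{document}
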